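\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimality of the radial hedgehog]{A scaling law for the minimality of the radial hedgehog in the Oseen--Frank model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nematic liquid crystals, Oseen--Frank energy, point defects, thin films, interpolation inequalities}
\subjclass[2020]{49S05, 49Q20, 35A23, 76A15}

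\begin{abstract}
We study for which splay, twist, and bend constants $k_1,k_2,k_3$ the radial hedgehog $x/|x|$ minimizes the Oseen--Frank energy. We prove that it is the unique minimizer whenever $k_2k_3\ge Ck_1(k_1-k_2)$, with $C$ universal. In particular, a large bend constant restores minimality for every value of $k_2/k_1$. We also prove that this condition is necessary up to a factor $\log^2(2k_1/k_2)$. The first result rests on an interpolation inequality between twist, bend, and biaxial splay. The second follows from a thin-film construction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Point defects in nematic liquid crystals}

The radial hedgehog is the simplest point defect of a nematic liquid crystal. It is an equilibrium for all values of the elastic constants, but it is a ground state only for some of them. Deciding for which ones is a problem that goes back to the 1980s. In this paper, we solve it in the whole parameter space up to universal constants and a logarithm.

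We first fix the setting. In the Oseen--Frank theory (see \cite{Ball}), the state of the material is a vector field $n$ with values in $\Sp$. Its \emph{splay}, \emph{twist}, and \emph{bend} are
\[
S:=\dv n,\qquad T:=n\cdot\curl n,\qquad b:=(n\cdot\nabla)n=-n\times\curl n .
\]
Let $B_R\subset\R^3$ be the open ball of radius $R$ centered at the origin. We write $r:=|x|$, $e(x):=x/r$, and $e_a:=e(\cdot-a)$. Given $k_1,k_2,k_3>0$, we consider
\begin{equation}\label{eq:F}
\F(n):=\int_{B_1}\big(k_1S^2+k_2T^2+k_3|b|^2\big)\dd x,\qquad
n\in\mathcal C:=\{n\in H^1(B_1,\Sp): n=e\text{ on }\partial B_1\}.
\end{equation}
The saddle-splay term is constant on $\mathcal C$ and is omitted. Maps in $\mathcal C$ are always extended by $e$ outside $B_1$. Integrals without a domain are taken over $\R^3$, and $\|\cdot\|$ is the norm of $L^2(\R^3)$.

The gradient $\nabla n$ maps the plane $n^\perp$ into itself. The symmetric trace-free part $\Sigma$ of this restriction is the \emph{biaxial splay} (cf.~\cite{Selinger}). We denote the determinant of the restriction by $K$. Then
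\begin{equation}\label{eq:split}
|\nabla n|^2=\tfrac12S^2+\tfrac12T^2+|\Sigma|^2+|b|^2,\qquad
2K=S^2-\tr(\nabla n)^2=\dv(Sn-b).
\end{equation}
The fields $T$, $b$, and $\Sigma$ vanish for $n=e_a$. For $n\in\mathcal C$, one has (see Proposition~\ref{prop:squares})
\begin{equation}\label{eq:excess}
\F(n)-\F(e)=2k_2\|\Sigma\|^2+k_3\|b\|^2-(k_1-k_2)W,\qquad W:=\|T\|^2-2\|\Sigma\|^2 .
\end{equation}
For $k_2<k_1$, the question is therefore how large $W$ can be compared with $\Sigma$ and $b$.

\subsection{State of the art}

For equal constants, the minimality of $e$ was proved by Brezis, Coron, and Lieb \cite{BCL}. Lin \cite{Lin} gave a proof based on the null Lagrangian $K$, and this argument yields minimality and uniqueness whenever $k_1\le k_2$; see Ou \cite{Ou}. H\'elein \cite{Helein} showed that $e$ is not a minimizer if
\begin{equation}\label{eq:helein}
k_3<8(k_1-k_2).
\end{equation}
Cohen and Taylor \cite{CT} and Kinderlehrer and Ou \cite{KO} proved that the second variation at $e$ is nonnegative in the complementary range. We refer to \cite{AG} for a numerical study, and to \cite{Nguyen} for other homogeneous equilibria.

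The closest earlier work is that of Bousquet and Lamy \cite{BL}. They prove that $e$ is the unique minimizer if $k_1\le k_2+\delta\min\{k_2,k_3\}$, for some $\delta\in(0,1/8]$. They also prove that one can take $\delta=1/8$ among competitors that are continuous away from the origin. Both conditions force $k_2\ge 8k_1/9$, however large $k_3$ is.

Our approach has parallels in the analysis of chiral magnetic films by Davoli, Di~Fratta, Praetorius, and Ruggeri \cite{DDPR}. They complete a square in the energy, which leaves a negative term of lower order. They then rescale the film to unit thickness and choose the transverse corrector of the recovery sequence so as to relax that square. We adapt this rescaling to a thin film placed inside the bulk of the nematic.

\subsection{Contributions of the present work}

Our main result is a sufficient condition for minimality that covers every value of $k_2/k_1$.

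\begin{theorem}\label{thm:min}
There is a universal constant $C_1>0$ with the following property. If $0<k_2\le k_1$, $k_3>0$, and
\begin{equation}\label{eq:cond}
k_2k_3\ge C_1k_1(k_1-k_2),
\end{equation}
then $e$ is the unique minimizer of $\F$ in $\mathcal C$. Moreover, for every $n\in\mathcal C$,
\begin{equation}\label{eq:stab}
\F(n)-\F(e)\ge C_1^{-1}\min\{k_2,k_3\}\inf_{a\in\R^3}\|\nabla(n-e_a)\|^2 .
\end{equation}
\end{theorem}

Our second result shows that the product $k_2k_3$ is the right quantity.

\begin{theorem}\label{thm:nonmin}
There is a universal constant $c_1>0$ such that $e$ is not a minimizer of $\F$ in $\mathcal C$ if
\begin{equation}\label{eq:noncond}
k_2(k_1+k_3)\log^2(2+k_3/k_1)\le c_1k_1^2 .
\end{equation}
\end{theorem}

The difference $\F(n)-\F(e)$ is continuous and nondecreasing in $k_3$. Hence, for each ratio $t=k_2/k_1\in(0,1)$, there is a threshold $\mathcal K(t)$ such that $e$ is a minimizer if and only if $k_3\ge\mathcal K(t)k_1$. Together with \eqref{eq:helein}, the two theorems give the following scaling law.

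\begin{corollary}\label{cor:law}
There are universal constants $c,C>0$ such that
\[
\frac{c}{\log^2(2/t)}\,\frac{1-t}{t}\le\mathcal K(t)\le C\,\frac{1-t}{t}\qquad\text{for all }t\in(0,1).
\]
In particular, $\mathcal K$ is finite on $(0,1)$, and $\mathcal K(t)=t^{-1+o(1)}$ as $t\to0$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:min} contains the first result of \cite{BL} quoted above, since their condition implies \eqref{eq:cond} when $\delta$ is small. It does not contain their second result, because our constants are not explicit. We do not determine $\mathcal K$ exactly, and we do not know whether the logarithm in Corollary~\ref{cor:law} is needed.
\end{remark}

Theorem~\ref{thm:min} follows from the interpolation inequality
\begin{equation}\label{eq:interp}
W\le C_0\|b\|\,\big(\|b\|+\|\Sigma\|\big)\qquad\text{for all }n\in\mathcal C,
\end{equation}
whose proof has three parts. Completing a square bounds $W$ by a weighted distance between the line fields of $n$ and $e$. An identity with a logarithmic weight bounds this distance by the first moment $\sum_id_i|a_i|$ of the defects $a_i$ of $n$, counted with their degrees $d_i$. Finally, we show that this moment is small when the origin is placed at $\sum_id_ia_i$. The last two parts use the curves on which $n$ is constant. The idea of integrating over these curves is due to Almgren, Browder, and Lieb \cite{ABL}, who estimated their length. Here we estimate their displacement perpendicular to $n$, which is controlled by the bend.

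For Theorem~\ref{thm:nonmin}, we insert into $e$ a film of thickness $\eps$ that carries a sector of a translated hedgehog. For $k_1=1$, this gains an energy of order $\eps$. It costs $k_3\eps^3$ in bend and $k_2\eps^{-1}|\log\eps|^2$ in twist.

\subsection{Outline}

Section~\ref{sec:squares} collects the energy identities. In Section~\ref{sec:min}, we prove \eqref{eq:interp} and Theorem~\ref{thm:min}. Section~\ref{sec:film} contains the thin-film construction and the proofs of Theorem~\ref{thm:nonmin} and Corollary~\ref{cor:law}. Throughout, $C$ and $c$ denote positive universal constants that may change from line to line.

\section{Completing the square}\label{sec:squares}

Let $\mathcal X$ be the set of maps $n:\R^3\to\Sp$ such that $u:=n-e$ belongs to $L^6$ and $\nabla u\in L^2$. It contains $\mathcal C$ and all the maps $e_a$, and it is invariant under translations and dilations. For $n\in\mathcal X$, we set $\mu:=n\cdot e=1-|u|^2/2$ and
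\[
G:=\|\nabla u\|,\qquad H:=\int\frac{|u|^2}{r^2}\dd x,\qquad A:=\int\frac{1-\mu^2}{r^2}\dd x .
\]
By Hardy's inequality, $A\le H\le4G^2$. Since $b\perp n$, we have
\begin{equation}\label{eq:mu}
|e\cdot b|\le(1-\mu^2)^{1/2}|b|,\qquad n\cdot\nabla\mu=e\cdot b+\frac{1-\mu^2}{r}.
\end{equation}

\begin{proposition}\label{prop:squares}
Let $n\in\mathcal X$. Then $T$, $b$, and $\Sigma$ are square integrable, and
\begin{align}
W&=2H-\|S-2/r\|^2,\label{eq:W1}\\
W&=4A+4\int\frac{e\cdot b}{r}\dd x-\|S-2\mu/r\|^2,\label{eq:W2}\\
G^2&=2\|\Sigma\|^2+\|b\|^2+2H.\label{eq:G}
\end{align}
If $n\in\mathcal C$, then \eqref{eq:excess} holds, and $\F(n)-\F(e)$ equals
\begin{equation}\label{eq:Q}
\mathcal Q(n):=\int\Big[k_1\Big(S-\frac2r\Big)^2-2k_1\frac{|u|^2}{r^2}+k_2T^2+k_3|b|^2\Big]\dd x .
\end{equation}
\end{proposition}

\begin{proof}
We have $\dv u=S-2/r$ and $|\curl u|^2=T^2+|b|^2$. Hence,
\begin{equation}\label{eq:divcurl}
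G^2=\|S-2/r\|^2+\|T\|^2+\|b\|^2 .
\end{equation}
Inserting $n=e+u$ in \eqref{eq:split}, and using $\nabla e=(I-e\otimes e)/r$ and $e\cdot u=-|u|^2/2$, we find
\[
|\nabla u|^2=\tfrac12(S-2/r)^2+\tfrac12T^2+|\Sigma|^2+|b|^2-r^{-1}\partial_r|u|^2 .
\]
In particular, $\Sigma\in L^2$. Since $\dv(e/r)=r^{-2}$, we have $-\int r^{-1}\partial_r|u|^2\dd x=H$. Integrating and comparing with \eqref{eq:divcurl} gives \eqref{eq:W1} and \eqref{eq:G}.

By \eqref{eq:mu}, the field $V:=(1-\mu)n/r$ satisfies
\[
\dv V=\frac{1-\mu}{r}\Big(S-\frac2r\Big)+\frac{(1-\mu)^2+(1-\mu)-(1-\mu^2)}{r^2}-\frac{e\cdot b}{r}.
\]
Both $\dv V$ and $|V|/r$ are integrable, so $\int\dv V\dd x=0$. Expanding $S-2\mu/r=(S-2/r)+2(1-\mu)/r$, we get
\[
\|S-2\mu/r\|^2=\|S-2/r\|^2+4A-2H+4\int\frac{e\cdot b}{r}\dd x .
\]
Together with \eqref{eq:W1}, this is \eqref{eq:W2}.

If $n\in\mathcal C$, then $\int r^{-1}\dv u\dd x=\int r^{-2}e\cdot u\dd x=-H/2$. Thus $\int(S^2-4/r^2)\dd x=\|S-2/r\|^2-2H=-W$, and the last two assertions follow.
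\end{proof}

These identities reduce the problem to an estimate for $A$.

\begin{proposition}\label{prop:reduce}
For every $n\in\mathcal X$,
\[
W\le6A+2\|b\|^2\qquad\text{and}\qquad G^2\le C\big(A+\|\Sigma\|^2+\|b\|^2\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:W2} and \eqref{eq:mu}, $W+\|S-2\mu/r\|^2\le6A+2\|b\|^2$, which gives the first bound. Since $W\ge-2\|\Sigma\|^2$, this inequality and \eqref{eq:W1} also give
\[
\|S-2\mu/r\|^2\le6A+2\|b\|^2+2\|\Sigma\|^2,\qquad\|S-2/r\|^2\le2H+2\|\Sigma\|^2 .
\]
On the other hand,
\[
4H-4A=\|2(1-\mu)/r\|^2\le\tfrac32\|S-2/r\|^2+3\|S-2\mu/r\|^2 .
\]
Hence $H\le22A+9\|\Sigma\|^2+6\|b\|^2$, and we conclude by \eqref{eq:G}.
\end{proof}

\section{Minimality: Proof of Theorem~\ref{thm:min}}\label{sec:min}

Let $\mathcal R\subset\mathcal X$ be the set of maps in $H^1_{\rm loc}(\R^3,\Sp)$ that are smooth outside a finite set and agree with some $e_a$ outside a bounded set. We use the density theorem of Bethuel and Zheng \cite{BZ}, with prescribed boundary values as in \cite{BBC}. It states that every $n\in\mathcal C$ is the limit in $H^1(B_2)$ of maps in $\mathcal R$ that equal $e$ outside $B_2$.

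Fix $n\in\mathcal R$, with singular set $Z=\{a_i\}$, and let $d_i$ be the degree of $n$ around $a_i$. Then $\sum_id_i=1$. We assume that $0\notin Z$, so that $G>0$, and we set
\[
p:=\sum_id_ia_i,\qquad U:=\sum_id_i|a_i|,\qquad q:=|\nabla u|+\frac{|u|}{r}.
\]
By Hardy's inequality, $\|q\|\le3G$. We also use the field of \cite{BCL},
\[
D:=\big(n\cdot(\partial_2n\times\partial_3n),\ n\cdot(\partial_3n\times\partial_1n),\ n\cdot(\partial_1n\times\partial_2n)\big).
\]
For the hedgehog, $D=e/r^2$. Computing in a positive orthonormal frame whose third vector is $n$, we see that
\begin{equation}\label{eq:D}
|D|\le|\nabla n|^2,\qquad n\cdot D=K,\qquad|n\times D|\le|b||\nabla n| .
\end{equation}
The Jacobian of the restriction of $n$ to an oriented surface is the normal component of $D$.

For $\xi\in\Sp$, let $\gamma_\xi:=\{x\notin Z:n(x)=\xi\}$. The coarea formula reads
\begin{equation}\label{eq:coarea}
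\int\varphi\,|D|\dd x=\int_{\Sp}\int_{\gamma_\xi}\varphi\dd l\dd\xi ,
\end{equation}
where $\mathrm dl$ is arc length. We call $\xi$ \emph{generic} if it is a regular value of $n$, $0\notin\gamma_\xi$, and $\gamma_\xi$ has finite length in bounded sets. Almost every $\xi$ is generic. For such $\xi$, the set $\gamma_\xi$ is a union of smooth curves with unit tangent $\tau:=D/|D|$.

Let $O$ be a bounded open set with piecewise smooth boundary. Assume that $\partial O$ avoids $Z$, and that it meets $\gamma_\xi$ only transversally, if at all. Then every Lipschitz function $\phi$ satisfies (cf.~\cite{ABL})
\begin{equation}\label{eq:stokes}
\int_{\gamma_\xi\cap O}\partial_\tau\phi\dd l=\sum_{x\in\gamma_\xi\cap\partial O}\pm\phi(x)-\sum_{a_i\in O}d_i\phi(a_i),
\end{equation}
with the sign $+$ where $\gamma_\xi$ leaves $O$. To see this, remove from $O$ small balls of radius $\delta$ around the $a_i$, transversal to $\gamma_\xi$. The signed number of crossings of the $i$-th sphere is $d_i$. Since $\gamma_\xi$ has locally finite length, the total number of crossings is $o(1/\delta)$ along a suitable sequence $\delta\to0$.

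We first compare $A$ with the moment $U$.

\begin{proposition}\label{prop:log}
It holds that $\big|A-\frac{\pi^3}{2}U\big|\le C\|b\|G$.
\end{proposition}

\begin{proof}
For $x\ne0$ and $\xi\in\Sp$, let $\alpha\in[0,\pi]$ be the angle between $x$ and $\xi$. We define
\[
\psi(x,\xi):=(x\cdot\xi)(\log r-1)-\alpha\,|x\times\xi| .
\]
This is the real part of $\zeta\log\zeta-\zeta$ at $\zeta=x\cdot\xi+\mathrm i|x\times\xi|$. Its partial derivatives with respect to $x\cdot\xi$ and $|x\times\xi|$ are therefore $\log r$ and $-\alpha$. Hence, almost everywhere on $\gamma_\xi$,
\[
|\partial_\tau\psi(\cdot,\xi)-(\xi\cdot\tau)\log r|\le\alpha\,|\xi\times\tau| .
\]
Moreover,
\[
\int_{\Sp}\psi(x,\xi)\dd\xi=-2\pi r\int_0^\pi\alpha\sin^2\alpha\dd\alpha=-\frac{\pi^3}{2}r .
\]

For large $R$, we have $n=e_a$ near $\partial B_R$ for some $a$. Each $\gamma_\xi$ then crosses $\partial B_R$ exactly once, at a point where $\alpha=O(1/R)$. There, $\psi=R(\log R-1)+o(1)$ as $R\to\infty$. For generic $\xi$, the set $\gamma_\xi\cup Z$ stays away from the origin, so we may apply \eqref{eq:stokes} to $\psi(\cdot,\xi)$ on $B_R$. Integrating in $\xi$ and using \eqref{eq:coarea} and \eqref{eq:D}, we obtain
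\begin{equation}\label{eq:log1}
\int_{B_R}K\log r\dd x=4\pi R(\log R-1)+\frac{\pi^3}{2}U+E_R+o(1),\qquad|E_R|\le\int\alpha\,|b||\nabla n|\dd x .
\end{equation}
In the last integral, $\alpha$ is the angle between $e$ and $n$. As $\alpha\le\frac\pi2|u|\le\pi$, we have $\alpha|\nabla n|\le\pi q$. Thus $|E_R|\le C\|b\|G$.

We now compute the left-hand side of \eqref{eq:log1} in a second way. On $\partial B_R$, we have $b=0$, $S=2/|x-a|$, and $\mu=1+O(R^{-2})$. By Newton's theorem, $\int_{\partial B_R}S\mu=8\pi R+O(1/R)$. Testing the second identity in \eqref{eq:split} with $\log r$ gives
\begin{equation}\label{eq:log2}
2\int_{B_R}K\log r\dd x=8\pi R\log R-\int_{B_R}\frac{\mu S-e\cdot b}{r}\dd x+o(1).
\end{equation}
Next, by \eqref{eq:mu},
\[
\dv\frac{\mu n}{r}=\frac{\mu S+e\cdot b}{r}+\frac{2(1-\mu^2)-1}{r^2}.
\]
The flux of $\mu n/r$ through $\partial B_R$ is $4\pi R+o(1)$. Hence,
\begin{equation}\label{eq:log3}
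\int_{B_R}\frac{\mu S+e\cdot b}{r}\dd x=8\pi R-2A+o(1).
\end{equation}
Combining \eqref{eq:log1}--\eqref{eq:log3}, we arrive at
\[
A=\frac{\pi^3}{2}U+E_R-\int\frac{e\cdot b}{r}\dd x+o(1).
\]
By \eqref{eq:mu}, the last integral is at most $\|b\|A^{1/2}\le2\|b\|G$ in absolute value.
\end{proof}

The next proposition is the core of the proof. It says that, if the bend is small, the defects of $n$ act like a single defect at $p$.

\begin{proposition}\label{prop:defects}
It holds that $U\le C\big(|p|+\|b\|G\big)$.
\end{proposition}

\begin{proof}
Expanding $D$ around the hedgehog, we have
\begin{equation}\label{eq:Dexp}
|D-e/r^2|\le C(q^2+q/r).
\end{equation}
We fix a universal $c_0\in(0,1/2)$ such that $D\cdot e\ge1/(2r^2)$ outside the set
\[
\mathcal N:=\{x:r\,q(x)>c_0\}.
\]
On $\mathcal N$, we have $1/r+|\nabla n|\le Cq$, and hence $|D|\le Cq^2$.

Let $g(r):=\int_{\partial B_r}q^2$. This function is continuous away from the radii $|a_i|$, and $\int_0^\infty g\dd r\le9G^2$. Let $\Lambda\ge1$ be a large universal constant, to be fixed in Steps~1 and~2. We define the open set of radii
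\[
\mathcal I:=(0,\Lambda G^2)\cup\{g>1/\Lambda\}\cup\bigcup_i\big(|a_i|-\delta,|a_i|+\delta\big).
\]
Here, $\delta>0$ is so small that the last union lies in $(0,\infty)$ and has measure at most $G^2$. Then $|\mathcal I|\le11\Lambda G^2$. Let $I_0$ be the component of $\mathcal I$ that contains $(0,\Lambda G^2)$. Let $I_1,\dots,I_m$ be the other components that contain some $|a_i|$. We set
\[
p_j:=\sum_{|a_i|\in I_j}d_ia_i,\qquad\text{so that}\qquad p=p_0+p_1+\dots+p_m .
\]

\smallskip\noindent\emph{Step 1: The exceptional set.}
Let $N(r,\xi)$ be the number of points of $\gamma_\xi\cap\partial B_r$, and define
\[
\mathcal E:=\mathcal N\cup\{x:|x|\in\mathcal I\}\cup\{x:N(|x|,n(x))\ge2\}.
\]
We claim that
\begin{equation}\label{eq:transverse}
\int_{\Sp}\int_{\gamma_\xi\cap\mathcal E}|\xi\times\tau|\dd l\dd\xi=\int_{\mathcal E}|n\times D|\dd x\le C\|b\|G .
\end{equation}
The equality is \eqref{eq:coarea}. By \eqref{eq:D} and $|\nabla n|\le q+\sqrt2/r$, the inequality follows if we show that $\int_{\mathcal E}r^{-2}\dd x\le CG^2$. The first two sets in the definition of $\mathcal E$ contribute at most $C\|q\|^2+4\pi|\mathcal I|$ to this integral.

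For the third set, let $r\notin\mathcal I$. By \eqref{eq:Dexp},
\[
\Big|\int_{\partial B_r}D\cdot e-4\pi\Big|\le C\big(g(r)+g(r)^{1/2}\big).
\]
If $\Lambda$ is large, it follows that $n|_{\partial B_r}$ has degree one. In particular, $N(r,\cdot)\ge1$. The function $D\cdot e$ can be negative only on $\mathcal N$, so the area formula gives
\[
\int_{\Sp}\big(N(r,\xi)-1\big)\dd\xi=\int_{\partial B_r}\big(|D\cdot e|-D\cdot e\big)\le Cg(r).
\]
Using the area formula again, and $N\le2(N-1)$ for $N\ge2$, we get
\[
\int_{(\mathcal E\setminus\mathcal N)\cap\partial B_r}\frac1{r^2}\le2\int_{\{N(r,\cdot)\ge2\}}N(r,\xi)\dd\xi\le Cg(r).
\]
Integration in $r$ proves the claim.

\smallskip\noindent\emph{Step 2: Distant defects.}
We show that
\begin{equation}\label{eq:dipoles}
\sum_{j=1}^m|p_j|\le C\|b\|G .
\end{equation}
The mean of $\int_{\omega^\perp}\varphi$ over $\omega\in\Sp$ is $\int\varphi/(2r)\dd x$. We can therefore choose $\omega$ such that the plane $\omega^\perp$ avoids $Z$ and
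\[
\int_{\omega^\perp\cap\{r\ge\Lambda G^2\}}q^2\le9/\Lambda .
\]
Fix $j\ge1$, and consider the half-shell $O:=\{x:|x|\in I_j,\ x\cdot\omega>0\}$. The endpoints of $I_j$ are not in $\mathcal I$. Hence $\partial O$ avoids $Z$, and $\int_{\partial O}q^2\le11/\Lambda$.

The cap $\Gamma:=\{\xi\in\Sp:\xi\cdot\omega<-1/2\}$ has area $\pi$. If $x\in\partial O$ and $n(x)\in\Gamma$, then $|u(x)|>1/2$, so $x\in\mathcal N$. The area of $\Gamma\cap n(\partial O)$ is thus at most
\[
\int_{\partial O\cap\mathcal N}|D|\le C/\Lambda,
\]
where $C$ does not depend on $\Lambda$. We fix $\Lambda$ so large that $\Gamma':=\Gamma\setminus n(\partial O)$ has area at least $\pi/2$.

For generic $\xi\in\Gamma'$, the curves $\gamma_\xi$ do not meet $\partial O$. Set $p_O:=\sum_{a_i\in O}d_ia_i$. Applying \eqref{eq:stokes} to $\phi(x)=x\times\xi$, we find
\[
|p_O\times\xi|\le\int_{\gamma_\xi\cap O}|\xi\times\tau|\dd l .
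\]
The lower bound on the area of $\Gamma'$ gives $\int_{\Gamma'}|p_O\times\xi|\dd\xi\ge c|p_O|$. Therefore, $|p_O|\le C\int_O|n\times D|\dd x$. The same argument applies to the opposite half-shell. All these half-shells are disjoint subsets of $\mathcal E$, so \eqref{eq:dipoles} follows from \eqref{eq:transverse}.

\smallskip\noindent\emph{Step 3: Projection along a fixed direction.}
Fix a generic $\xi$. We call a radius $r$ \emph{simple} if $r\notin\mathcal I$ and $\gamma_\xi\cap\partial B_r$ consists of a single point, which lies outside $\mathcal N$. At that point $D\cdot e>0$, so $\gamma_\xi$ crosses the sphere transversally and outwards. All large radii are simple. Every point of $\gamma_\xi$ whose modulus is not simple belongs to $\mathcal E$.

Let $r^-<r^+$ be simple radii, with crossing points $x^-$ and $x^+$. We also allow $r^-=0$, in which case we set $x^-:=0$. Let $O$ be the open shell, or the ball, bounded by these radii, and let $\ell:=\int_{\gamma_\xi\cap O}|\xi\times\tau|\dd l$. We apply \eqref{eq:stokes} first to $|x\times\xi|$ and then to $x\times\xi$. This gives
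\begin{align*}
\sum_{a_i\in O}d_i|a_i\times\xi|&\le|x^+\times\xi|-|x^-\times\xi|+\ell\\
&\le|(x^+-x^-)\times\xi|+\ell\le\Big|\sum_{a_i\in O}d_ia_i\Big|+2\ell .
\end{align*}

Now let $J$ be a connected component of the set of radii that are not simple. Then $J$ is a bounded interval, and it is the decreasing intersection of intervals $(r^-,r^+)$ as above. It contains every $I_j$ that it meets. Since $Z$ is finite and $\gamma_\xi$ has locally finite length, we may pass to the limit and obtain
\[
\sum_{|a_i|\in J}d_i|a_i\times\xi|\le\sum_{I_j\subset J}|p_j|+2\int_{\gamma_\xi\cap\{|x|\in J\}}|\xi\times\tau|\dd l .
\]
We sum over the finitely many $J$ that contain some $|a_i|$, and we use $|p_0|\le|p|+\sum_{j\ge1}|p_j|$. The result is
\[
\sum_id_i|a_i\times\xi|\le|p|+2\sum_{j=1}^m|p_j|+2\int_{\gamma_\xi\cap\mathcal E}|\xi\times\tau|\dd l .
\]
Finally, we integrate in $\xi$. Since $\int_{\Sp}|a\times\xi|\dd\xi=\pi^2|a|$, the left-hand side becomes $\pi^2U$. The conclusion follows from \eqref{eq:transverse} and \eqref{eq:dipoles}.
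\end{proof}

We can now prove the interpolation inequality, together with a rigidity estimate.

\begin{proposition}\label{prop:interp}
There is a universal constant $C_0$ such that every $n\in\mathcal C$ satisfies \eqref{eq:interp} and
\begin{equation}\label{eq:rigid}
\inf_{a\in\R^3}\|\nabla(n-e_a)\|\le C_0\big(\|b\|+\|\Sigma\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Both sides of both inequalities are continuous along the approximating sequences given by the density theorem. It is thus enough to prove them for $n\in\mathcal R$. If $0\notin Z$, then Propositions~\ref{prop:log} and~\ref{prop:defects} give $A\le C(|p|+\|b\|G)$. By Proposition~\ref{prop:reduce} and Young's inequality,
\[
G\le C\big(\|b\|+\|\Sigma\|+|p|^{1/2}\big),\qquad W\le C\big(|p|+\|b\|G+\|b\|^2\big).
\]
For arbitrary $n\in\mathcal R$, we apply these bounds to $n(\cdot+a)$ with $a\notin Z$. The translation leaves $W$, $\|b\|$, and $\|\Sigma\|$ unchanged. It replaces $G$ by $\|\nabla(n-e_a)\|$ and, because $\sum_id_i=1$, it replaces $p$ by $p-a$. Letting $a\to p$ completes the proof.
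\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $n\in\mathcal C$. By \eqref{eq:interp} and Young's inequality,
\[
(k_1-k_2)W\le k_2\|\Sigma\|^2+(k_1-k_2)\Big(C_0+\frac{C_0^2(k_1-k_2)}{4k_2}\Big)\|b\|^2 .
\]
If \eqref{eq:cond} holds with $C_1\ge2\max\{C_0,C_0^2/4\}$, the coefficient of $\|b\|^2$ is at most $k_3/2$. Then \eqref{eq:excess} yields
\[
\F(n)-\F(e)\ge k_2\|\Sigma\|^2+\tfrac12k_3\|b\|^2 .
\]
If also $C_1\ge4C_0^2$, estimate \eqref{eq:stab} follows from \eqref{eq:rigid}. In particular, $e$ is a minimizer.

If $n$ is any minimizer, then \eqref{eq:stab} and Sobolev's inequality provide points $z_j$ such that $e_{z_j}\to n$ almost everywhere. Since $n=e$ outside $B_1$, this forces $z_j\to0$. Hence $n=e$.
\end{proof}

\section{A thin film inside the hedgehog: Proof of Theorem~\ref{thm:nonmin}}\label{sec:film}

We normalize $k_1=1$ and assume $k_2\le1$. It suffices to find $n\in\mathcal X$ with $|u|\le C/r$ and $\mathcal Q(n)<0$, where $\mathcal Q$ is defined in \eqref{eq:Q}. Indeed, let $\chi_R$ be a cutoff that equals one on $B_R$ and zero outside $B_{2R}$, with $|\nabla\chi_R|\le2/R$. For large $R$, set $n_R:=(e+\chi_Ru)/|e+\chi_Ru|$. Then $n_R=n$ in $B_R$, and $|\nabla(n_R-e)|+|n_R-e|/r\le C(|\nabla u|+|u|/r)$ elsewhere. Hence $\mathcal Q(n_R)\to\mathcal Q(n)$. The map $n_R(2R\,\cdot)$ belongs to $\mathcal C$, and by Proposition~\ref{prop:squares} it has less energy than $e$ when $R$ is large.

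\subsection{The construction}

We write $x=(y,x_3)$, $\rho:=|y|$, and $\hat y:=y/\rho$. In this section, $\nabla$ and $\dv$ act on $y\in\R^2$, unless they carry the subscript $x$.

Let $z:=(-4,1)$, and introduce polar coordinates $y=z+\lambda(\cos\vartheta,\sin\vartheta)$. Fix $\eta\in C_c^\infty((0,\pi/4))$ with $\int\eta^2\dd\vartheta=1$. Fix also a smooth function $\zeta$ such that
\[
\zeta=0\ \text{ on }[0,1/4],\qquad\zeta(\lambda)=\lambda\ \text{ for }\lambda\ge1,\qquad\int_0^1\zeta'(\lambda)^2\dd\lambda\le2 .
\]
We define
\[
f(y):=\frac{\zeta(\lambda)^2\eta(\vartheta)^2}{\lambda},\qquad f_\infty(y):=\rho\,\eta(\arg y)^2 ,
\]
so that $f(y)=f_\infty(y-z)$ for $\lambda\ge1$. The support of $f$ lies in $\{y_2\ge1,\ \lambda\ge1/4\}$, which does not meet the segment $[0,z]$. We can thus fix $\Theta\in C^\infty(\R^2,[0,1])$ that vanishes near $[0,z]$ and equals one near the support of $f$ and outside a compact set. Let $\rho_0>0$ be such that $\Theta=0$ for $\rho\le\rho_0$.

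The parameters of the construction are $\eps\in(0,1/3]$, $\delta\in(0,1/|\log\eps|]$, and a large number $M$. The transverse variable $s$ ranges over $[0,3+M]$. With $\bar s:=\max\{0,\min\{s,3-s\}\}$, we define the planar director
\[
m(y,s):=\frac{y-\sigma z}{|y-\sigma z|},\qquad\sigma:=\min\{\Theta(y),\bar s\},
\]
and the thickness density
\[
w(y,s):=\begin{cases}
\rho\,\big(\eps^2+\delta(\Theta-\bar s)_+\big)&\text{for }s\in(0,1)\cup(2,3),\\
\eps^2\rho+f&\text{for }s\in(1,2),\\
\rho+F/M&\text{for }s\in(3,3+M),
\end{cases}
\]
where $F:=\delta\rho(1-\Theta^2)+f_\infty-f$.

The layer $s\in(1,2)$ carries the translated hedgehog. The layers $s\in(0,1)$ and $s\in(2,3)$ are twist walls, which have thickness of order $\eps^2$ wherever their field lines are curved. The last layer restores a conical boundary.

We have $|F|\le C\rho$, and $|\nabla^kF|\le C\rho^{-k}$ for $\rho\ge\rho_0$ and $k\le2$, with $C$ independent of the parameters. For $\rho\le\rho_0$, the function $F$ is homogeneous of degree one. Hence we can fix a universal $M$ such that $|F|/M\le\rho/2$ and
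\begin{equation}\label{eq:M}
\frac2M\int_{\R^2}\frac{(\partial_\rho F-F/\rho)^2}{\rho}\dd y\le1 .
\end{equation}
In particular, $\eps^2\rho\le w\le C\rho$. We set
\[
h(y,s):=\int_0^sw(y,s')\dd s',\qquad\Phi(y,s):=(y,\eps h(y,s)).
\]
Then $h(\cdot,0)=0$ and $h(\cdot,3+M)=(M+3\eps^2+\delta)\rho+f_\infty$. Thus, for $y\neq0$, $\Phi$ is a locally bi-Lipschitz map, with Jacobian $\eps w$, onto the region between the plane $x_3=0$ and a cone with vertex at the origin. We define $n:=e$ outside this region. Inside it, we set
\begin{equation}\label{eq:ansatz}
n\circ\Phi:=\frac{X}{|X|},\qquad X:=(m,\eps d),\qquad d:=m\cdot\nabla h .
\end{equation}
As in \cite{DDPR}, this is the projection onto $\Sp$ of a planar field plus a corrector of order $\eps$. Here, the corrector makes $n$ tangent to the surfaces $s=\mathrm{const}$.

In the same coordinates, $e\circ\Phi=X_0/|X_0|$ and $r=\rho|X_0|$, where $X_0:=(\hat y,\eps h/\rho)$. If $\rho\le\rho_0$ or $s\in\{0,3+M\}$, then $m=\hat y$ and $h$ is homogeneous of degree one in $y$, so $X=X_0$. Moreover, $m$ and $\nabla h$ are locally Lipschitz in $(y,s)$ for $y\ne0$. Hence $u=n-e$ is locally Lipschitz in $\R^3$, and it vanishes for $\rho\le\rho_0$.

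\subsection{The energy of the film}

We write $\iint$ for integration in $(y,s)$ over $\{\rho>\rho_0\}\times(0,3+M)$. For a function $\varphi$, we set
\[
\mathcal L\varphi:=\dv(\varphi m)-2\varphi/\rho .
\]
The first proposition reduces the energy to integrals of $m$ and $w$.

\begin{proposition}\label{prop:film}
We have $|u|\le C/r$ and
\begin{equation}\label{eq:gradu}
\|\nabla_xu\|^2\le C\eps\Big(1+\iint\frac{(\mathcal Lw)^2}{w}+\frac1{\eps^2}\iint\frac{|\partial_sm|^2}{w}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:reduced}
\begin{split}
\frac{\mathcal Q(n)}{\eps}\le{}&\iint\Big[(1+\eps^2)\frac{(\mathcal Lw)^2}{w}-2w\frac{|m-\hat y|^2}{\rho^2}+k_3w\,|(m\cdot\nabla)m|^2\Big]\\
&+C(1+k_3)\eps^2+\frac{2k_2}{\eps}\|\nabla_xu\|^2 .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho>\rho_0$. From the definition of $m$,
\begin{equation}\label{eq:mest}
|m-\hat y|+\rho\,|\nabla(m-\hat y)|\le\frac C\rho,\qquad|\partial_sm|\le\frac C\rho\,\mathbf 1_{\{s<3,\ \bar s<\Theta\}} .
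\end{equation}
Let $h_\infty$ be defined like $h$, with $\Theta,f,F$ replaced by $1,f_\infty,0$. It is homogeneous of degree one in $y$, and $|\nabla^k(h-h_\infty)|\le C\rho^{-k}$ for $k\le2$. Together with \eqref{eq:mest}, this gives
\begin{equation}\label{eq:dest}
|\nabla h|+\frac h\rho\le C,\qquad\Big|d-\frac h\rho\Big|+\rho\,\Big|\nabla\Big(d-\frac h\rho\Big)\Big|\le\frac C\rho,\qquad|m\cdot\nabla d|\le\frac C{\rho^2}.
\end{equation}
For the last bound, we used $\rho\,m\cdot\nabla(h/\rho)=d-(m\cdot\hat y)h/\rho$. In particular, $|X-X_0|\le C/\rho$ and $r\le C\rho$, so $|u|\le C/r$.

In the coordinates $(y,s)$, the derivative $\partial_{x_3}$ becomes $(\eps w)^{-1}\partial_s$, and the horizontal gradient becomes $\nabla-w^{-1}\nabla h\,\partial_s$. Therefore, $X\cdot\nabla_x=m\cdot\nabla$ and $\dv_xX=\dv(wm)/w$. It follows that
\[
S-\frac2r=\frac{\mathcal Lw}{w|X|}+\frac2\rho\Big(\frac1{|X|}-\frac1{|X_0|}\Big)+m\cdot\nabla\frac1{|X|},\qquad|b|\le|(m\cdot\nabla)X| .
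\]
The horizontal components of $u$ give $|u|^2\ge|m-\hat y|^2/(|X||X_0|)$. By \eqref{eq:mest} and \eqref{eq:dest}, we conclude that
\[
\Big|S-\frac2r\Big|\le\frac{|\mathcal Lw|}{w}+\frac{C\eps^2}{\rho^2},\qquad
|b|^2\le|(m\cdot\nabla)m|^2+\frac{C\eps^2}{\rho^4},\qquad
\frac{|u|^2}{r^2}\ge\frac{|m-\hat y|^2}{\rho^2}-\frac{C\eps^2}{\rho^4}.
\]
We insert these bounds in \eqref{eq:Q}. Since $\iint w\rho^{-4}\le C$ and $T^2\le2|\nabla_xu|^2$, Young's inequality yields \eqref{eq:reduced}.

It remains to prove \eqref{eq:gradu}. As $X_0=x/\rho$, we have $|\nabla_xX_0|\le C/\rho$. Hence,
\[
|\nabla_xu|\le C|\nabla_x(X-X_0)|+\frac C{\rho^2}\le\frac{C}{\eps w}|\partial_s(X-X_0)|+\frac C{\rho^2}.
\]
Now,
\[
\partial_s(X-X_0)=\big(\partial_sm,\ \eps(\partial_sm\cdot\nabla h+m\cdot\nabla w-w/\rho)\big),
\]
and $m\cdot\nabla w-w/\rho=\mathcal Lw+O(w\rho^{-2})$ by \eqref{eq:mest}. Thus,
\[
|\nabla_xu|\le C\Big(\frac1{\rho^2}+\frac{|\mathcal Lw|}{w}+\frac{|\partial_sm|}{\eps w}\Big),
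\]
and \eqref{eq:gradu} follows by integration.
\end{proof}

We next estimate the reduced energy layer by layer.

\begin{proposition}\label{prop:layers}
The following bounds hold:
\begin{gather}
\iint\Big[\frac{(\mathcal Lw)^2}{w}-2w\frac{|m-\hat y|^2}{\rho^2}\Big]\le-3+C\big(\eps^2+\delta|\log\eps|\big),\label{eq:gain}\\
\iint\frac{(\mathcal Lw)^2}{w}\le C,\qquad\iint w\,|(m\cdot\nabla)m|^2\le C\eps^2,\qquad\iint\frac{|\partial_sm|^2}{w}\le C\frac{|\log\eps|}{\delta}.\label{eq:costs}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:mest}, $|\mathcal L\rho|\le C/\rho$. Hence $\int_{\{\rho>\rho_0\}}(\mathcal L\rho)^2/\rho\dd y\le C$ for every $s$.

Let $s\in(1,2)$. By the Cauchy--Schwarz inequality,
\[
\frac{(\mathcal Lw)^2}{w}\le\frac{(\mathcal Lf)^2}{f}+\eps^2\frac{(\mathcal L\rho)^2}{\rho},
\]
where the first quotient on the right is read as zero if $f=0$. On the support of $f$, we have $m=(\cos\vartheta,\sin\vartheta)$ and $m\cdot\hat y=\partial_\lambda\rho$. In the polar coordinates around $z$, we find
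\[
\lambda\frac{(\mathcal Lf)^2}{f}=4\eta^2\Big(\zeta'-\frac\zeta\rho\Big)^2,\qquad
2\lambda f\frac{|m-\hat y|^2}{\rho^2}=4\eta^2\zeta^2\,\frac{1-\partial_\lambda\rho}{\rho^2}.
\]
Both expressions are integrable in $(\lambda,\vartheta)$. Their difference is $4\eta^2\big(\zeta'^2-\partial_\lambda(\zeta^2/\rho)\big)$. As $\lambda\to\infty$ with $\vartheta\in(0,\pi/4)$ fixed,
\[
\lambda-\frac{\lambda^2}{\rho}\to z\cdot m=-4\cos\vartheta+\sin\vartheta<-2 .
\]
Therefore,
\[
\int_{\R^2}\Big[\frac{(\mathcal Lf)^2}{f}-2f\frac{|m-\hat y|^2}{\rho^2}\Big]\dd y=4\int_0^{\pi/4}\eta^2\Big(\int_0^1\zeta'^2\dd\lambda-1+z\cdot m\Big)\dd\vartheta\le-4 .
\]
This layer thus contributes at most $-4+C\eps^2$ to \eqref{eq:gain}, and at most $C$ to the first integral in \eqref{eq:costs}.

Let $s\in(0,1)\cup(2,3)$, and write $w=\rho\kappa$ with $\kappa:=\eps^2+\delta(\Theta-\bar s)_+$. Then $\mathcal Lw=\kappa\,\mathcal L\rho+\rho\,m\cdot\nabla\kappa$, so
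\[
\frac{(\mathcal Lw)^2}{w}\le2\kappa\frac{(\mathcal L\rho)^2}{\rho}+2\delta^2\rho\,|\nabla\Theta|^2\,\frac{\mathbf 1_{\{\bar s<\Theta\}}}{\kappa}.
\]
For every $y$,
\[
\int_0^{\Theta}\frac{\mathrm ds}{\eps^2+\delta(\Theta-s)}\le\frac1\delta\log\Big(1+\frac\delta{\eps^2}\Big)\le\frac{3|\log\eps|}{\delta}.
\]
Since $\nabla\Theta$ has compact support, the two walls contribute at most $C(\eps^2+\delta|\log\eps|)$ to $\iint(\mathcal Lw)^2/w$. The function $\partial_sm$ vanishes outside the walls, so the same integral and \eqref{eq:mest} give the last bound in \eqref{eq:costs}.

Let $s>3$. Then $m=\hat y$, $\mathcal Lw=(\partial_\rho F-F/\rho)/M$, and $w\ge\rho/2$. By \eqref{eq:M}, this layer contributes at most one to $\iint(\mathcal Lw)^2/w$. Adding the layers proves \eqref{eq:gain} and, since $\delta|\log\eps|\le1$, the first bound in \eqref{eq:costs}.

Finally, $(m\cdot\nabla)m$ vanishes wherever $\nabla\sigma=0$. At almost every other point, we have $s<3$, $\Theta<\bar s$, and $\nabla\Theta\ne0$. There, $f=0$, $w=\eps^2\rho$, and $|(m\cdot\nabla)m|\le C|\nabla\Theta|$. This gives the second bound in \eqref{eq:costs}.
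\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmin}]
For $c_1$ small, \eqref{eq:noncond} implies $k_2\le k_1=1$. By Propositions~\ref{prop:film} and~\ref{prop:layers}, the map $n$ belongs to $\mathcal X$. They also give a universal constant $C_2\ge9$ such that
\[
\frac{\mathcal Q(n)}{\eps}\le-3+C_2\Big(\delta|\log\eps|+(1+k_3)\eps^2+\frac{k_2|\log\eps|}{\delta\eps^2}\Big).
\]
We choose $\eps^2:=1/(C_2(1+k_3))$ and $\delta:=1/(C_2|\log\eps|)$. Then
\[
\frac{\mathcal Q(n)}{\eps}\le-1+C_2^3k_2(1+k_3)|\log\eps|^2\le-1+Ck_2(1+k_3)\log^2(2+k_3).
\]
Under \eqref{eq:noncond} with $c_1$ small enough, the right-hand side is negative. As observed at the beginning of this section, $e$ is then not a minimizer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
The upper bound is Theorem~\ref{thm:min}. For the lower bound, we may assume $c_1\le1$. Let $\beta:=c_1/(8t\log^2(2/t))$. There is a universal $t_0\in(0,1/2]$ such that $1\le\beta\le1/t$ for $t\le t_0$. For such $t$,
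\[
t(1+\beta)\log^2(2+\beta)\le8t\beta\log^2(2/t)=c_1,
\]
so $\mathcal K(t)\ge\beta$ by Theorem~\ref{thm:nonmin}. For $t\in(t_0,1)$, H\'elein's result \eqref{eq:helein} gives $\mathcal K(t)\ge8(1-t)$. This suffices, because $t\log^2(2/t)\ge t_0\log^22$ in that range.
\end{proof}

\end{document}
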